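\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Asymptotically maximal intersections of many real quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P25; Secondary 14M10}
\keywords{Smith--Thom inequality, complete intersections, real quadrics}

\begin{abstract}
We prove that in every dimension the Smith--Thom inequality is asymptotically sharp for complete intersections of real quadrics, as the number of quadrics tends to infinity. The same holds for equations whose degrees are bounded powers of two.
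\end{abstract}
\maketitle

Homology is taken with coefficients in $\Z/2\Z$. The Betti numbers of a space $T$ are written $b_i(T)$, and their sum $b_*(T)$. If $X$ is a real algebraic variety, its sets of real and complex points satisfy the \emph{Smith--Thom inequality}
\[
b_*(\R X)\le b_*(\C X),
\]
see \cite{DK}. The variety is \emph{maximal} if equality holds. A sequence of varieties is \emph{asymptotically maximal} if the ratio of the two sides tends to $1$.

All varieties below have pure dimension. An intersection is \emph{transverse} if, as a complex scheme, it is non-singular of the expected dimension, or empty when this dimension is negative. Complete intersections are always assumed to be transverse.

\section{Introduction}

Harnack \cite{Har} constructed maximal plane curves of every degree, and Viro \cite{Vir} did the same for surfaces in $\PP^3$. Whether the Smith--Thom inequality is sharp for all projective complete intersections is a basic question in the topology of real varieties. Itenberg and Viro have announced maximal hypersurfaces of every degree and dimension. Their construction is unpublished, see \cite{BS}; the case of $\PP^4$ is worked out by Demory in \cite{Dem}. Maximal complete intersections are sometimes attributed to the same unpublished work, but I know of no proof.

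The general results that are available are asymptotic. Itenberg and Viro \cite{IV} constructed asymptotically maximal hypersurfaces in every projective space, and Bertrand \cite{Ber} extended this to complete intersections in toric varieties. In these theorems the number of equations is fixed and the degrees tend to infinity.

Here we treat the opposite case, where the degrees are bounded and the number of equations grows. The basic example is an $n$-dimensional intersection of $k$ quadrics, for which $b_*(\C X)\sim 2^kk^n/n!$ as $k\to\infty$. The methods specific to quadrics are designed for small $k$, see \cite{DIK} for $k=3$ and \cite{Ler} for $k$ fixed. For large $k$, the examples that are well understood are intersections of diagonal quadrics, see for instance \cite{GL}. These are far from maximal. Their real part is glued from $2^{n+k}$ copies of an $n$-polytope with at most $n+k+1$ facets, so the upper bound theorem for polytopes gives $b_*(\R X)=O(2^kk^{\lfloor n/2\rfloor})$.

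\begin{thm}\label{thm:main}
Let $n\ge1$, $k\ge0$, and $N=n+k$. There exists a complete intersection $X$ of $k$ real quadrics in $\PP^N$ such that
\[
b_*(\R X)\ \ge\ \Bigl(1-\frac{9n^2}{N+1}\Bigr)\,b_*(\C X)
\]
and
\[
\sum_{i=0}^n\ \Bigl|\,b_i(\R X)-2^{k-n}\binom kn\binom ni\Bigr|\ \le\ 16\,n\,2^k\binom{N}{n-1}.
\]
\end{thm}

Thus asymptotically maximal intersections of quadrics exist in every fixed dimension $n$, and more generally whenever $n=o(\sqrt N)$. The second inequality determines the leading term of each Betti number of our examples. For instance, they have about $2^{k-n}k^n/n!$ connected components.

The construction also applies to some higher degrees.

\begin{thm}\label{thm:powers}
Fix $n\ge1$ and a power of two $d$. Let $k\ge1$, let $d_1,\dots,d_k$ be powers of two between $2$ and $d$, and put $D=\prod d_j$ and $\sigma=\sum(d_j-1)$. There exists a real complete intersection $X\subset\PP^{n+k}$ of multidegree $(d_1,\dots,d_k)$ such that
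\[
b_i(\R X)=\binom ni\frac{D\sigma^n}{2^n\,n!}+O(D\sigma^{n-1})
\qquad\text{and}\qquad
\frac{b_*(\R X)}{b_*(\C X)}=1-O(1/k).
\]
The implied constants depend only on $n$ and $d$.
\end{thm}

These results settle the asymptotic question for the stated degrees. They do not establish exact maximality, and they say nothing about other degrees.

The proof of Theorem~\ref{thm:main} adds one variable and one quadric at a time. Each step replaces a variety by two copies of itself, glued along a hyperplane section $A$. The gluing creates almost as many real cycles as complex ones, provided that most cycles of $\R A$ bound in the real variety. To repeat the step we need a second hyperplane section $B$ whose cycles bound \emph{in the complement of $A$}. The two copies of $B$ then provide the next pair of sections. We measure the failure of this condition by a rank, and show that the rank does not grow, whereas the degree doubles at each step. Theorem~\ref{thm:powers} is deduced in the appendix.

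For curves, our condition says that the real points of $B$ lie on one arc disjoint from $A$. Such conditions go back to the small perturbations of Harnack, Hilbert and Brusotti, and they enter Mikhalkin's definition of maximal position \cite{Mik}. Viro's construction in \cite{Vir} also keeps track of hyperplane sections along an induction. The deformation of double covers used in the appendix is classical, and was applied to real surfaces by Bihan \cite{Bih}.

\section{Proof of Theorem \ref{thm:main}}

We use three standard facts.

\begin{enumerate}
\item[(F1)] Suppose that a real projective variety $Y$, two hypersurfaces $A,B\subset Y$, and $A\cap B$ are all given as transverse intersections. After a small real perturbation of the equations they remain transverse, and the topological type of $(\R Y,\R A,\R B)$ is unchanged.

\item[(F2)] If $Z$ is a smooth hypersurface of a manifold $M$, closed as a subset, there is an exact sequence
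\[
\cdots\to H_{i+1}(M)\to H_i(Z)\to H_i(M\setminus Z)\to H_i(M)\to H_{i-1}(Z)\to\cdots
\]
In particular, the dimensions of the kernel and the cokernel of $H_*(M\setminus Z)\to H_*(M)$ add up to $b_*(Z)$.

\item[(F3)] If $h$ is a continuous semialgebraic function on a semialgebraic set $S$, then the inclusion $\{h<t\}\subset S$ is a homotopy equivalence for all large $t$. Indeed, $h$ is a trivial fibration over some $[t_0,+\infty)$ by Hardt's theorem \cite[Theorem 9.3.2]{BCR}, so both sets deformation retract onto $\{h\le t_0\}$.
\end{enumerate}

\subsection{Frames}

\begin{defi}
Let $Y$ be a non-singular real variety of dimension $n$ in a projective space. A \emph{frame} on $Y$ is a sequence of pairs of real linear forms $(\alpha_m,\beta_m)$, $1\le m\le n$, such that, starting from $Y_n=Y$, all the intersections
\[
A_m=Y_m\cap\{\alpha_m=0\},\qquad
Y_{m-1}=Y_m\cap\{\beta_m=0\},\qquad
E_m=Y_m\cap\{\alpha_m=\beta_m=0\}
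\]
are transverse. The frame is \emph{symmetric} if, for each $m\ge1$, some homeomorphism of $\R Y_m$ exchanges $\R A_m$ and $\R Y_{m-1}$.
\end{defi}

The variety $Y_m$ has dimension $m$, the variety $E_m$ has dimension $m-2$, and $E_1$ is empty. We attach two ranks to each $m\ge1$:
\begin{align*}
\lambda_m&=\operatorname{rk}\bigl(H_*(\R A_m)\to H_*(\R Y_m)\bigr),\\
\rho_m&=\operatorname{rk}\bigl(H_*(\R Y_{m-1}\setminus\R A_m)\to H_*(\R Y_m\setminus\R A_m)\bigr).
\end{align*}

\begin{lemma}\label{lem:lambda}
A symmetric frame satisfies $\lambda_m\le\rho_m+b_*(\R E_m)$.
\end{lemma}

\begin{proof}
By symmetry, $\lambda_m$ is the rank of $H_*(\R Y_{m-1})\to H_*(\R Y_m)$. By (F2), the image of $H_*(\R Y_{m-1}\setminus\R E_m)$ in $H_*(\R Y_{m-1})$ has codimension at most $b_*(\R E_m)$. On this image the map has rank at most $\rho_m$, since the inclusion of $\R Y_{m-1}\setminus\R E_m$ in $\R Y_m$ factors through $\R Y_m\setminus\R A_m$.
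\end{proof}

\subsection{Adding one quadric}

Let $q$ be a real quadratic form whose zero set is transverse to $Y$. With one more coordinate $y$, we put
\[
Y[q]=\{[x:y]\ \mid\ [x]\in Y,\ y^2=q(x)\}.
\]
This is a transverse intersection of the cone over $Y$ with a quadric that misses the vertex. If $Y$ is a complete intersection of $k$ quadrics, then $Y[q]$ is a complete intersection of $k+1$ quadrics, of the same dimension.

\begin{prop}\label{prop:step}
Let $Y$ be a framed variety of dimension $n$. There exist a form $q$ as above and a symmetric frame on $Y'=Y[q]$ with the following properties, where primes refer to the new frame.
\begin{enumerate}
\item The set $\R Y'_0$ has twice as many points as $\R Y_0$.
\item For $1\le m\le n$, one has $\rho'_m\le\rho_m$.
\item For $1\le m\le n$, there are numbers $e_i\ge0$ such that
\[
b_i(\R Y'_m)\ \ge\ 2b_i(\R Y_m)+b_i(\R A_m)+b_{i-1}(\R A_m)-e_i
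\]
for all $i$, and
\[
\sum_i e_i\ \le\ 4\lambda_m+2b_*(\R E_m)+2b_*(\R E'_m).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $n$. If $n=0$, take a positive definite form $q$ that vanishes at no complex point of $Y$.

Suppose that $n\ge1$. We write $\alpha,\beta,A,B,E$ for $\alpha_n,\beta_n,A_n,Y_{n-1},E_n$, and $M$ for $\R Y$.

\medskip
\emph{Step 1: a quadric section close to $B$.}
The variety $B$ inherits a frame from $Y$. By induction there exist a form $q_0$ and a frame on $B[q_0]$ satisfying the proposition. By (F1) and Bertini's theorem, we may perturb $q_0$ so that its zero set is also transverse to $E$.

Consider the family
\[
R_\delta=\{[x:u]\ \mid\ [x]\in Y,\ \beta(x)=\delta u,\ u^2=q_0(x)\}.
\]
At $\delta=0$ we have $R_0=B[q_0]$ and $R_0\cap\{\alpha=0\}=E[q_0]$, and both are transverse intersections. By (F1) this persists for small $\delta>0$. Moreover, the linear forms that frame $B[q_0]$ also frame $R_\delta$, and the topological types of all the associated real triples are unchanged.

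For such a $\delta$, the substitution $u=\beta/\delta$ identifies $R_\delta$ with
\[
R=Y\cap\{r=0\},\qquad\text{where}\quad r=\beta^2-\delta^2q_0.
\]
So the intersections $R$ and $R\cap A$ are transverse, and $R$ carries a frame by linear forms in $x$ with the same topological properties as the frame of $B[q_0]$.

Since $\R A$ and $\R B$ are transverse, $\R B$ has a tubular neighborhood $T$ in $M$ such that $T\cap\R A$ is the union of the fibers over $\R E$. Then $T\setminus\R A$ deformation retracts onto $\R B\setminus\R A$, and $T\cap\R A$ onto $\R E$. We choose $\delta$ so small that $\{r\le0\}\cap M\subset T$. This has two consequences.

First, $\R R\setminus\R A$ lies in $T\setminus\R A$, hence
\begin{equation}\label{eq:rank}
\operatorname{rk}\bigl(H_*(\R R\setminus\R A)\to H_*(M\setminus\R A)\bigr)\le\rho_n .
\end{equation}

Second, let $W=\R A\cap\{r\le0\}$. This is a compact manifold with boundary $\R(A\cap R)$. It lies in $T\cap\R A$, so the map $H_*(W)\to H_*(\R A)$ has rank at most $b_*(\R E)$. By the Mayer--Vietoris sequence, the kernel of this map lies in the image of $H_*(\partial W)$. Therefore
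\begin{equation}\label{eq:W}
b_*(W)\le b_*(\R E)+b_*(\R(A\cap R)).
\end{equation}

\medskip
\emph{Step 2: the new variety and its frame.}
Let $h=r/\alpha^2$, a regular function on $Y\setminus A$. Choose $\epsilon>0$ so small that $1/\epsilon$ is not a critical value of $h$, and that the inclusion of
\[
U=\{x\in M\setminus\R A\ \mid\ h(x)<1/\epsilon\}
\]
in $M\setminus\R A$ is a homotopy equivalence. This is possible by (F3). Put
\[
q=\alpha^2-\epsilon r .
\]
The quadric $\{q=0\}$ is transverse to $Y$ outside $A$ by the choice of $\epsilon$. At a point of $A$ where $q$ vanishes, we have $r=0$ and $dq=-\epsilon\,dr\ne0$. Hence $Y'=Y[q]$ is non-singular.

Set $\alpha'_n=y+\alpha$ and $\beta'_n=y-\alpha$. On $Y'$ we have $\alpha'_n\beta'_n=-\epsilon r$. As subschemes of the cone over $Y$, we therefore get
\[
A'_n=\{y=-\alpha,\ r=0\},\qquad
Y'_{n-1}=\{y=\alpha,\ r=0\},\qquad
E'_n=\{y=\alpha=r=0\}.
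\]
They project isomorphically onto $R$, $R$, and $A\cap R$ respectively, so they are transverse intersections. We complete $(\alpha'_n,\beta'_n)$ to a frame on $Y'$ by using the frame of $R$.

By Step~1 and the induction hypothesis, all the assertions hold for $m<n$, including (1). For $m=n$, symmetry is provided by the involution $y\mapsto-y$. It remains to prove (2) and (3) for $m=n$.

\medskip
\emph{Step 3: the rank does not grow.}
Consider the continuous map
\[
s:U\to\R Y'\setminus\R A'_n,\qquad
[x]\mapsto\bigl[x:\alpha(x)\sqrt{1-\epsilon h(x)}\,\bigr].
\]
It avoids $\R A'_n$ because $y+\alpha=\alpha\,(1+\sqrt{1-\epsilon h})\neq0$ on its image. The set $\R R\setminus\R A$ is the zero set of $h$ in $U$, and $s$ maps it homeomorphically onto $\R Y'_{n-1}\setminus\R A'_n$. Hence $\rho'_n$ is at most the rank of $H_*(\R R\setminus\R A)\to H_*(U)$. By the choice of $\epsilon$ and \eqref{eq:rank}, this rank is at most $\rho_n$.

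\medskip
\emph{Step 4: the Betti numbers.}
Let $g_i$ be the rank of the map $H_i(M)\to H_{i-1}(\R A)$ in (F2). This map is Poincar\'e dual to the restriction in cohomology, so $\sum_ig_i=\lambda_n$. The exact sequence gives
\begin{equation}\label{eq:U}
b_i(U)=b_i(M\setminus\R A)=b_i(M)+b_i(\R A)-g_i-g_{i+1}.
\end{equation}

Let $M_+=M\cap\{q\ge0\}$, a compact manifold with boundary. Its interior meets $\R A$ along the interior of $W$, and the complement of this hypersurface is $U$. Denote by $\kappa_i$ and $c_i$ the dimensions of the kernel and the cokernel of $H_i(U)\to H_i(M_+)$. By (F2),
\begin{equation}\label{eq:M+}
b_i(M_+)\ge b_i(U)-\kappa_i
\qquad\text{and}\qquad
\sum_i(\kappa_i+c_i)=b_*(W).
\end{equation}

The involution $y\mapsto-y$ of $\R Y'$ has quotient $M_+$ and fixed set $\partial M_+$. In an equivariant triangulation, the kernel of $C_*(\R Y')\to C_*(M_+)$ is spanned by the sums of two exchanged simplices, so it is isomorphic to $C_*(M_+,\partial M_+)$. This gives the exact sequence
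\[
\cdots\to H_i(M_+,\partial M_+)\to H_i(\R Y')\to H_i(M_+)\to H_{i-1}(M_+,\partial M_+)\to\cdots
\]
Classes coming from $U$ lift to $\R Y'$ by means of $s$. Hence the connecting map defined on $H_i(M_+)$ has rank at most $c_i$. Together with Lefschetz duality, this yields
\begin{equation}\label{eq:Y'}
b_i(\R Y')\ge b_i(M_+)+b_{n-i}(M_+)-c_i-c_{i+1}.
\end{equation}

By Poincar\'e duality, $b_{n-i}(M)=b_i(M)$ and $b_{n-i}(\R A)=b_{i-1}(\R A)$. So \eqref{eq:U}, \eqref{eq:M+} and \eqref{eq:Y'} give the first inequality of (3) with
\[
e_i=g_i+g_{i+1}+g_{n-i}+g_{n-i+1}+\kappa_i+\kappa_{n-i}+c_i+c_{i+1}.
\]
The sum of these numbers is at most $4\lambda_n+2b_*(W)$. The second inequality of (3) now follows from \eqref{eq:W}, since $E'_n\simeq A\cap R$.
\end{proof}

Suppose that the frame of $Y$ is itself symmetric. Then $\R A_m$ is homeomorphic to $\R Y_{m-1}$, and by Lemma~\ref{lem:lambda} property (3) becomes
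\begin{equation}\label{eq:rec}
\begin{gathered}
b_i(\R Y'_m)\ \ge\ 2b_i(\R Y_m)+b_i(\R Y_{m-1})+b_{i-1}(\R Y_{m-1})-e_i,\\
\sum_ie_i\ \le\ 4\rho_m+6b_*(\R E_m)+2b_*(\R E'_m).
\end{gathered}
\end{equation}

\subsection{Iteration}

For $m,k\ge0$ we put
\[
S(m,k)=2^k\binom{k+m+1}{m}.
\]

\begin{lemma}\label{lem:complex}
An $m$-dimensional complete intersection $X$ of $k$ quadrics satisfies $b_*(\C X)\le S(m,k)$.
\end{lemma}

\begin{proof}
The total Betti number $b(m,k)$ and the Euler characteristic $\chi(m,k)$ of $\C X$ depend only on $m$ and $k$. By the Lefschetz hyperplane theorem, $b=\chi$ for even $m$, and $b=2(m+1)-\chi$ for odd $m$. Since $X[q]$ is a double cover of $X$ branched along a quadric section, we have
\[
\chi(m,k+1)=2\chi(m,k)-\chi(m-1,k+1).
\]
For both parities of $m$, this gives $b(m,k+1)\le2b(m,k)+b(m-1,k+1)$. The numbers $S(m,k)$ satisfy this relation with equality, and they agree with $b(m,k)$ when $m=0$ or $k=0$.
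\end{proof}

We start from $Y^{(0)}=\PP^n$ with the frame $(\alpha_m,\beta_m)=(x_0,x_m)$. This frame is symmetric. It has $\rho_m=1$ for all $m$, since $\R\PP^m\setminus\{x_0=0\}$ is contractible.

Applying Proposition~\ref{prop:step} repeatedly, we obtain complete intersections $Y^{(k)}\subset\PP^{n+k}$ of $k$ real quadrics. Each has a symmetric frame with $\rho_m\le1$, and $\R Y_0^{(k)}$ has $2^k$ points. We compare the Betti numbers of $\R Y_m^{(k)}$ with the numbers
\[
F_i(m,k)=2^{k-m}\binom km\binom mi ,
\]
which satisfy
\[
F_i(m,k+1)=2F_i(m,k)+F_i(m-1,k)+F_{i-1}(m-1,k).
\]
Define the deficit
\[
\Delta(m,k)=\sum_i\max\bigl(0,\ F_i(m,k)-b_i(\R Y_m^{(k)})\bigr).
\]

\begin{lemma}\label{lem:deficit}
For $1\le m\le n$ and $k\ge0$, one has $\Delta(m,k)\le7m\,2^k\binom{k+m}{m-1}$.
\end{lemma}

\begin{proof}
We have $\Delta(0,k)=\Delta(m,0)=0$. By \eqref{eq:rec},
\[
\Delta(m,k+1)\le2\Delta(m,k)+2\Delta(m-1,k)+4+6b_*(\R E_m^{(k)})+2b_*(\R E_m^{(k+1)}).
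\]
If $m=1$, the last two terms vanish, and we get $\Delta(1,k)\le4(2^k-1)$.

Suppose that $m\ge2$. The variety $E_m^{(k)}$ is an $(m-2)$-dimensional complete intersection of $k$ quadrics. By the Smith--Thom inequality and Lemma~\ref{lem:complex}, the last three terms add up to at most
\[
4+6S(m-2,k)+2S(m-2,k+1)\ \le\ 7S(m-2,k+1)=7\cdot2^{k+1}\binom{k+m}{m-2}.
\]
By induction on $k$ we obtain
\begin{align*}
2^{-k-1}\Delta(m,k+1)
&\le7m\binom{k+m}{m-1}+7(m-1)\binom{k+m-1}{m-2}+7\binom{k+m}{m-2}\\
&\le7m\binom{k+m+1}{m-1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X=Y^{(k)}$, and put
\[
K=2^k\binom N{n-1}=\frac n{N+1}\,S(n,k).
\]
Lemma~\ref{lem:deficit} says that $\Delta(n,k)\le7nK$. On the other hand,
\[
S(n,k)-\sum_iF_i(n,k)=2^k\Bigl(\binom{N+1}n-\binom kn\Bigr)
=2^k\sum_{j=k}^N\binom j{n-1}\le(n+1)K .
\]
Hence
\[
b_*(\R X)\ge S(n,k)-(8n+1)K\ge\Bigl(1-\frac{9n^2}{N+1}\Bigr)S(n,k).
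\]
The first inequality of the theorem follows from Lemma~\ref{lem:complex} if the last factor in parentheses is positive, and is trivial otherwise. Finally, since $b_*(\R X)\le S(n,k)$, we have
\[
\sum_i|b_i(\R X)-F_i(n,k)|=2\Delta(n,k)+b_*(\R X)-\sum_iF_i(n,k)\le(15n+1)K,
\]
which gives the second inequality.
\end{proof}

\begin{rem}
Apart from the term $4\rho_m\le4$, the error in \eqref{eq:rec} comes from the codimension two sections $E_m$. We only bound their Betti numbers, and do not control the position of their cycles in $\R Y_{m-1}$. I do not know whether exactly maximal intersections of quadrics exist for all $n$ and $k$.
\end{rem}

\appendix
\section{Equations whose degrees are powers of two}

We now prove Theorem~\ref{thm:powers}. All implied constants depend only on $n$ and $d$. Note that $k\le\sigma\le dk$.

\subsection{Towers of double covers}

Take variables $x_0,\dots,x_n$ of weight $1$. For each $1\le j\le k$ and each power of two $w$ with $2w\le d_j$, take a variable $y_{j,w}$ of weight $w$. We order the variables $y_{j,w}$ by increasing weight, and arbitrarily within a given weight.

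A \emph{tower} is obtained from $\PP^n$ by adjoining successively the variables of an initial segment of this list, each with an equation
\[
y_{j,w}^2=q_{j,w}.
\]
Here $q_{j,w}$ is a real form of weighted degree $2w$ in the previous variables, whose zero set is transverse to the previous tower. A tower lies in the non-singular open subset $\{x\ne0\}$ of a weighted projective space. We denote by $G$ its degree over $\PP^n$, and by $s$ the sum of the weights of the adjoined variables. The full tower has $G=D$ and $s=\sigma$.

\begin{lemma}\label{lem:tower}
\begin{enumerate}
\item The full tower is equivariantly diffeomorphic to a real complete intersection $X\subset\PP^{n+k}$ of multidegree $(d_1,\dots,d_k)$, and
\[
b_*(\C X)=D\sigma^n/n!+O(D\sigma^{n-1}).
\]
\item If $Z$ is a transverse intersection of a tower with $n-m$ real forms of weighted degree $w\le d$, then $b_*(\R Z)=O(G\sigma^m)$.
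\end{enumerate}
\end{lemma}

\begin{proof}
Whenever the variable $y_{j,2w}$ is present, replace the equation of $y_{j,w}$ by
\[
y_{j,w}^2=q_{j,w}+\eta\,y_{j,2w}.
\]
For small real $\eta$, the variety stays in $\{x\ne0\}$ and keeps its equivariant diffeomorphism type. The same holds for $Z$. When $\eta\neq0$, these equations eliminate all variables of weight at least $2$, in order of increasing weight. What remains is a complete intersection in an ordinary projective space. For the full tower its multidegree is $(d_1,\dots,d_k)$. For $Z$ its multidegree $(a_l)$ satisfies
\[
a_l\le d,\qquad \prod a_l=w^{n-m}G,\qquad \sum(a_l-1)=s+(n-m)(w-1).
\]

The Euler characteristic of an $m$-dimensional complete intersection of multidegree $(a_l)$ is the coefficient of $t^m$ in
\[
\frac1{(1-t)^2}\prod_l\frac{a_l}{1+(a_l-1)t},
\]
see \cite[\S22]{Hir}. Its total Betti number is $(-1)^m\chi+O(1)$ by the Lefschetz hyperplane theorem. Since the $a_l$ are bounded, both estimates follow, using the Smith--Thom inequality for the second.
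\end{proof}

\subsection{Proof of Theorem \ref{thm:powers}}

We construct the tower in rounds $w=1,2,4,\dots$, adjoining the variables of weight $w$ during round $w$. In that round we embed the current tower $Y$ in a projective space by all monomials of weighted degree $w$. This is an embedding, because these monomials include $x_l^{w-v}z$ for every $l$ and every variable $z$ of weight $v\le w$. Passing from $Y$ to $Y[q]$ then amounts to adjoining one variable of weight $w$.

Along the way we maintain a flag $Y=Y_n\supset\dots\supset Y_0$ of transverse sections by forms $\beta_n,\dots,\beta_1$ of degree $w$. We put
\[
P_i(m)=\binom mi\frac{w^{n-m}\,G\,s^m}{2^m\,m!},
\qquad
\theta_m=\frac1G\sum_i\max\bigl(0,\ P_i(m)-b_i(\R Y_m)\bigr).
\]
We start from $\PP^n$ with a linear flag, for which all $\theta_m$ vanish. The construction uses three kinds of moves. Each of them keeps all points of $Y_0$ real, so that $\theta_0=0$ throughout. We estimate their effect on $\theta_m$ for $m\ge1$.

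\medskip
\emph{The first variable of a round.}
Complete the flag to a frame with generic forms $\alpha_m$, and apply Proposition~\ref{prop:step}. The pair $(G,s)$ becomes $(2G,s+w)$, so $P_i(m)$ becomes $2P_i(m)+O(G\sigma^{m-1})$. By Lemma~\ref{lem:tower}, the numbers $\lambda_m\le b_*(\R A_m)$, $b_*(\R E_m)$ and $b_*(\R E'_m)$ are all $O(G\sigma^{m-1})$. Hence $\theta_m$ increases by at most $O(\sigma^{m-1})$.

\medskip
\emph{The $l$-th variable of a round, for $l\ge2$.}
We apply Proposition~\ref{prop:step} to the current frame. This frame is symmetric, so \eqref{eq:rec} holds. The new value of $P_i(m)$ is
\[
2P_i(m)+P_i(m-1)+P_{i-1}(m-1)+O(G\sigma^{m-2}),
\]
and $b_*(\R E_m)$ and $b_*(\R E'_m)$ are also $O(G\sigma^{m-2})$. These three error terms vanish when $m=1$. The rank $\rho_m$ has not grown since the beginning of the round, when it was at most $b_*(\R Y_{m-1})+b_*(\R E_m)$ by (F2). The degree $G$ has doubled $l-1$ times since then, so $\rho_m=O(2^{-l}G\sigma^{m-1})$. Therefore $\theta_m$ increases by at most
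\[
\theta_{m-1}+O(2^{-l}\sigma^{m-1})+O(\sigma^{m-2}),
\]
where the last term is absent if $m=1$.

\medskip
\emph{The passage from round $w$ to round $2w$.}
Choose generic positive definite quadratic forms $p_1,\dots,p_n$ in the coordinates of the current embedding. Replace each $\beta_l$ by the form $\beta_l^2-\delta^2p_l$ of degree $2w$, with $\delta>0$ small. The new $m$-dimensional member of the flag is isomorphic to the variety defined over $Y$ by
\[
\beta_l=\delta u_l,\qquad u_l^2=p_l\qquad(m<l\le n).
\]
At $\delta=0$ this intersection is transverse, because the divisors $\{p_l=0\}$ are non-singular and have normal crossings on $Y_m$. By (F1), the new real part is therefore an unramified cover of $\R Y_m$ of degree $2^{n-m}$, composed of double covers.

This cover is trivial over $\R Y_m\setminus\R Y_{m-1}$, where its sheets are distinguished by the signs of the $u_l/\beta_m$. The preimage of $\R Y_{m-1}$ has total Betti number at most $2^{n-m}b_*(\R Y_{m-1})$. Applying (F2) to the base and to the cover, we see that the new $i$-th Betti number is
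\[
2^{n-m}b_i(\R Y_m)+O(G\sigma^{m-1}).
\]
Since $P_i(m)$ is multiplied by $2^{n-m}$, the new value of $\theta_m$ is at most $2^{n-m}\theta_m+O(\sigma^{m-1})$.

\medskip
There are at most $\log_2d$ rounds, and at most $\sigma$ variables are adjoined. By induction on $m$, we conclude that $\theta_m=O(\sigma^{m-1})$ at every stage. For the full tower, and hence for the complete intersection $X$ of Lemma~\ref{lem:tower}, this reads
\[
b_i(\R X)\ \ge\ \binom ni\frac{D\sigma^n}{2^n\,n!}-O(D\sigma^{n-1})\qquad(0\le i\le n).
\]
The right-hand sides add up to $b_*(\C X)+O(D\sigma^{n-1})$. By the Smith--Thom inequality, each of these inequalities is thus an equality up to $O(D\sigma^{n-1})$. This proves Theorem~\ref{thm:powers}.\qed

\end{document}
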